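# Constant Swap Regret in General-Sum Markov Games via Reach-Extrapolated Barrier Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

Self-play in normal-form games is now known to admit regret bounds that do not grow with the number of rounds. Much less is known for Markov games. The sublinear swap-regret bound of Erez et al. (2023) was later shown to need an extra condition. For players who use Markov policies, the best published guarantee against history-dependent deviations is external regret $O(T^{1-3/(3H+1)})$ over $T$ episodes of length $H$ (Yorulmaz et al., 2026).

We show that the dependence on $T$ can be removed. Our algorithm, *Reach-Extrapolated Barrier Matching* (REBM), is deterministic and uncoupled. It plays Markov policies and uses only the Markov decision process that the opponents induce for the player. In self-play with $n$ players, $S$ states and $A$ actions per player, every player has swap regret at most $(25nSA)^{12H}$ for all $T$. The bound holds against all history-dependent modifications of the player's policy, from every starting step and state. The play therefore approaches correlated equilibrium at rate $O(1/T)$. For fixed $H$, both the regret and the number of arithmetic operations per episode are polynomial in the size of the game.

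## 1 Introduction

A Markov game (Shapley, 1953) models players whose joint actions determine both their losses and the next state of a shared environment. The usual way to learn in such a game is for each player to keep a Markov policy and revise it between episodes. Regret measures what a player could have saved by deviating in the same way in every episode. If all regrets are sublinear, the empirical play approaches equilibrium.

In normal-form games, optimism gives much smaller regret in self-play than is possible against an adversary (Syrgkanis et al., 2015; Daskalakis et al., 2021). Several recent algorithms even keep the regret bounded (Liu et al., 2026; Abbadi et al., 2026; Soleymani and Piliouras, 2026; Ha and Luo, 2026).

These results do not transfer to Markov policies. The regret of a deviation is a sum of local regrets, each weighted by the probability that the deviation reaches the state in question. These weights change with the opponents' policies and are unknown when the player acts. Erez et al. (2023) identified this difficulty. Their corrected paper leaves sublinear swap regret open for general transitions. Yorulmaz et al. (2026) obtain sublinear external regret, but with an exponent that tends to one as $H$ grows. This leaves a basic question:

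> *Can players who use Markov policies keep their regret bounded in every general-sum Markov game?*

**Contributions.** We prove that they can. REBM has swap regret bounded by a constant that does not depend on the number of episodes (Theorem 3.1). The result has three main features.

- The dependence on $T$ improves from $T^{1-3/(3H+1)}$ to $O(1)$. In a fixed game, the number of episodes needed for an $\varepsilon$-equilibrium falls from order $\varepsilon^{-H-1/3}$ to order $1/\varepsilon$.
- The bound is on swap regret. A deviating player may use every state, recommendation and action it has seen during the episode. Against arbitrary opponents, no learner using Markov policies has sublinear regret for this class (Appendix E).
- The players use no shared randomness and no communication. For fixed $H$, an update takes polynomially many arithmetic operations.

The result has two limitations. First, the constant and the running time are exponential in $H$. Unless $\mathsf{PPAD}=\mathsf P$, sublinear regret cannot be obtained with polynomial dependence on $H$ in both (Foster et al., 2023). Second, we use the loss and transition oracles of Cai et al. (2024). These give more information than the $Q$-values used by Erez et al. and Yorulmaz et al.

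The algorithm keeps a regret counter for each history and action swap. It weights each counter by an inverse power of its distance from a fixed barrier, and by a geometric extrapolation of the history's reach probability. The analysis shows that the resulting second-order errors are square-summable over all episodes.

## 2 Related work

**Self-play regret in Markov games.** Erez et al. (2023) initiated the study of individual regret when all players run the same policy optimization method. The conference version claimed $\tilde O(T^{3/4})$ swap regret against Markov modifications. An addendum reports an error found by Gatmiry and Golowich. The corrected bound contains a factor $D_{\max}$ that depends on the execution and is not bounded in general.

Yorulmaz et al. (2026) run optimistic mirror descent with a different step size at each step of the episode. They obtain the best unconditional bound we found in the literature, even among methods allowed our feedback. Table 1 summarizes these results.

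**Table 1.** Self-play regret of uncoupled dynamics that play Markov policies. Only the dependence on $T$ is shown. The deviations of Yorulmaz et al. also see the opponents' past actions. Our theorem covers such deviations when the feedback includes the distribution of those actions (Section 3.1).

| Reference | Transitions | Feedback | Deviations | Regret |
|---|---|---|---|---|
| Erez et al. (2023) | independent across players | $Q$-values | Markov | $O(\log T)$ |
| Erez et al. (2023), corrected | general | $Q$-values | Markov, swap | $\tilde O(D_{\max}\sqrt T)$ |
| Yorulmaz et al. (2026) | general | $Q$-values | history-dependent, external | $O(T^{1-3/(3H+1)})$ |
| **This work** | general | induced MDP | history-dependent, swap | $O(1)$ |

**Equilibrium computation and hardness.** V-learning (Jin et al., 2021) and its accelerated full-information variants (Cai et al., 2024; Mao et al., 2024) assemble an approximate equilibrium after learning, using shared randomness. The accelerated variants have rate $\tilde O(1/T)$. None of these results bounds the regret of the policies actually played.

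Foster et al. (2023) show that, unless $\mathsf{PPAD}=\mathsf P$, no polynomial-time algorithm outputs a no-regret sequence of Markov product policies, even for two players. In their result $H$ grows with the size of the game. Our theorem gives the positive counterpart for fixed $H$, with the best possible dependence on $T$.

**Constant regret in normal-form games.** Liu et al. (2026) and Abbadi et al. (2026) obtained constant external regret through high-order prediction, and Mai (2026) obtained constant swap regret. Soleymani and Piliouras (2026) use one-step optimism with a potential built from reciprocals of negative regrets. Our barrier is of a similar kind. It also follows the cautiousness principle of Soleymani et al. (2025), since a counter responds more slowly when its regret is very negative.

Ha and Luo (2026) show that second differences of the losses are enough to prove constant regret for Optimistic Hedge with adaptive step sizes. Our Lemma 4.3 adapts their weighted summation-by-parts argument, and we close the estimates in a similar way. The use of finite differences in this setting goes back to Daskalakis et al. (2021).

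**Time selection.** Regret with time-varying weights was studied by Lehrer (2003) and Blum and Mansour (2007). Morrill et al. (2021) use it to handle behavioral deviations in extensive-form games, with one weight for each memory state. Our counters follow their decomposition. In those works the weights are available before the learner acts. Ours depend on the opponents' simultaneous choices and must be predicted.

We choose each policy as a stationary distribution, as in potential-based internal-regret minimization (Hart and Mas-Colell, 2000; Cesa-Bianchi and Lugosi, 2003). We analyze it with the Markov chain tree theorem, following Chen and Peng (2020) and Anagnostides et al. (2022).

## 3 Problem setup, algorithm, and main results

### 3.1 Setup and notation

The game has $n$ players, a finite state set $\mathcal S$, finite action sets $\mathcal A_i$, and $H$ steps. At step $h$ in state $s$, the joint action $\mathbf a$ gives player $i$ the loss $\ell_{i,h}(s,\mathbf a)\in[0,1]$. If $h<H$, the next state is drawn from $P_h(\cdot\mid s,\mathbf a)$.

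To specify what a deviating player can remember, we let player $i$ receive an observation $o$ from a finite set $\mathcal O_i$ after each step $h<H$. The observation has law $P_{i,h}(\cdot\mid s,\mathbf a)$ and reveals the next state $s(o)$. In the *standard case*, $o$ is just the next state. It may also include the player's realized loss or the opponents' actions. Let $A\ge2$ bound every $|\mathcal A_i|$, and let $M$ bound $|\mathcal S|$ and every $|\mathcal O_i|$. In the standard case, $M=S=|\mathcal S|$.

In episode $t$, the players simultaneously choose Markov policies $\pi_i^t=(\pi^t_{i,h}(\cdot\mid s))_{h,s}$. Player $i$ then observes its *induced MDP*,

$$
\ell^t_{i,h}(s,a)=\mathbb E\,\ell_{i,h}(s,a,\mathbf a_{-i}),\qquad
P^t_{i,h}(o\mid s,a)=\mathbb E\,P_{i,h}(o\mid s,a,\mathbf a_{-i}),
$$

where $\mathbf a_{-i}\sim\bigotimes_{j\ne i}\pi^t_{j,h}(\cdot\mid s)$. In the standard case these are the two oracles of Cai et al. (2024). From them the player computes

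$$
Q^t_{i,h}(s,a)=\ell^t_{i,h}(s,a)+\sum_o P^t_{i,h}(o\mid s,a)\,V^t_{i,h+1}(s(o)),\qquad
V^t_{i,h}(s)=\sum_a\pi^t_{i,h}(a\mid s)\,Q^t_{i,h}(s,a).
$$

The sum over $o$ is omitted when $h=H$. All these values lie in $[0,H]$.

A *history* of player $i$ from step $k$ to step $h\ge k$ is a tuple

$$
\tau=(k,s_k;\ b_k,a_k,o_{k+1};\ \dots;\ b_{h-1},a_{h-1},o_h),\qquad s_j=s(o_j)\text{ for }j>k.
$$

Here $b_j$ is the action recommended by the player's own policy, and $a_j$ is the action taken. We say that $\tau$ *starts at* $(k,s_k)$ and *ends at* $(h,s_h)$.

A *modification* $\phi$ assigns an action $\phi(\tau,b)$ to each history $\tau$ and recommendation $b$. A player using $\phi$ in episode $t$ draws $b_h\sim\pi^t_{i,h}(\cdot\mid s_h)$ at each step and plays $\phi(\tau,b_h)$, where $\tau$ is its current history. Let $V^{t,\phi}_{i,k}(s)$ be its expected loss from $(k,s)$ onward when the others follow $\pi^t_{-i}$. The *swap regret* is

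$$
R_i^T=\max_{k,s}\ \max_\phi\ \sum_{t=1}^T\Big(V^t_{i,k}(s)-V^{t,\phi}_{i,k}(s)\Big).\tag{1}
$$

Modifications that ignore the recommendations give external regret against history-dependent policies. Modifications that depend only on $(h,s_h,b_h)$ give the swap regret of Erez et al. (2023). Randomized modifications are mixtures of deterministic ones and gain nothing more.

### 3.2 Reach-Extrapolated Barrier Matching

The *reach weight* of a history $\tau$ of player $i$ is

$$
\omega^t_\tau=\prod_{j=k}^{h-1}\pi^t_{i,j}(b_j\mid s_j)\,P^t_{i,j}(o_{j+1}\mid s_j,a_j).\tag{2}
$$

It equals one when $k=h$. Call $\tau$ *live* if $\omega_\tau^1>0$. Our policies always have full support, so $\omega^t_\tau>0$ for every $t$ if $\tau$ is live, and $\omega^t_\tau=0$ for every $t$ otherwise.

Player $i$ keeps a *counter* $\kappa=(i,\tau,b,a)$ for each live history $\tau$ and each pair $b,a\in\mathcal A_i$. If $\tau$ ends at $(h,s)$, the counter's regret in episode $t$ is

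$$
g^t_\kappa=\frac1H\,\omega^t_\tau\,\pi^t_{i,h}(b\mid s)\,\big(Q^t_{i,h}(s,b)-Q^t_{i,h}(s,a)\big)\in[-1,1].\tag{3}
$$

We use the parameters

$$
K=(25nA)^H,\qquad N=2nH(MA^2)^H,\qquad L=3\cdot10^6K^6N,\qquad B=L\sqrt{2N}.\tag{4}
$$

Each player has at most $H\sum_{j=1}^H(MA^2)^j\le 2H(MA^2)^H$ counters, so $N$ bounds their total number. The *gap* $y^t_\kappa=B-\sum_{u=1}^tg^u_\kappa$ is the distance between a counter's cumulative regret and the barrier $B$.

> **Algorithm 1: Reach-Extrapolated Barrier Matching (REBM) for player $i$**
>
> **Initialize:** $\pi_i^1$ is uniform, and all gaps are $y^0_\kappa=B$.
>
> **For** $t=1,2,\dots$:
>
> 1. Play $\pi_i^t$ and observe the induced MDP. Compute $\omega^t$ and $g^t$ by (2) and (3). If $t=1$, discard the histories that are not live and set $\omega^0=\omega^1$.
> 2. Set $y^t_\kappa=y^{t-1}_\kappa-g^t_\kappa$ and $z^{t+1}_\kappa=y^t_\kappa-g^t_\kappa$.
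> 3. Set $\hat\omega^{t+1}_\tau=(\omega^t_\tau)^2/\omega^{t-1}_\tau$.
> 4. For each $(h,s)$ and $b,a\in\mathcal A_i$, set
> $$\lambda^{t+1}_{i,h,s}(b,a)=\sum_{\text{live }\tau\text{ ending at }(h,s)}\frac{\hat\omega^{t+1}_\tau}{\big(z^{t+1}_{(i,\tau,b,a)}\big)^3}.$$
> 5. Let $\pi^{t+1}_{i,h}(\cdot\mid s)$ be the distribution $p$ that satisfies, for every $a$,
> $$\sum_b p(b)\,\lambda^{t+1}_{i,h,s}(b,a)=p(a)\sum_b\lambda^{t+1}_{i,h,s}(a,b).$$

The history that starts and ends at $(h,s)$ is always live. So while the optimistic gaps $z$ are positive, all rates $\lambda$ are positive, and step 5 has a unique solution with full support. In exact arithmetic, an episode costs each player $O(H(MA^2)^H+HMA^3)$ operations.

**The role of extrapolation.** If the current reach weights were known, step 5 would cancel the first-order change of the potential $\sum_\kappa y_\kappa^{-2}$. With predicted weights, an error proportional to $1-\hat\omega/\omega$ remains. Our potential controls the sum of the *fourth* powers of the policy movements. Reusing the previous weights would give an error of first order in the movement, which this does not control. The extrapolation in step 3 makes the error second order, and hence square-summable.

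**The role of a separate barrier for each counter.** A policy can be very sensitive to a small reach weight, because only ratios of rates matter in step 5. We therefore need multiplicative control of every counter, including those of rarely reached histories. The reciprocal powers provide this. Exponential weights with a common temperature would only control an average over counters.

### 3.3 Main result

**Theorem 3.1 (Constant swap regret in self-play).** *Suppose all players run Algorithm 1 with the parameters (4). Then the algorithm is well defined in every episode, and for every player $i$ and every $T\ge1$,*

$$
R_i^T\ \le\ 2H(MA)^HB\ \le\ (25nMA)^{12H}.
$$

Consider a mediator who secretly draws $t$ uniformly from $\{1,\dots,T\}$. At each step it privately recommends to each player an independent draw from $\pi^t_{i,h}(\cdot\mid s_h)$, and it continues to do so after a player disobeys. The gain from a modification is the average of the summands in (1). This gives the following.

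**Corollary 3.2 (Correlated equilibrium).** *In the game started at any step and state, no player gains more than $(25nMA)^{12H}/T$ by deviating from the mediator's recommendations.*

The theorem also applies to infinite-horizon games with discount factor $\gamma\in(0,1)$ and losses in $[0,1]$, played with nonstationary Markov policies. Let $H\ge1$ be the least integer with $\gamma^H/(1-\gamma)\le\varepsilon/2$. Run REBM on the first $H$ steps with losses $\gamma^{h-1}\ell$, and play uniformly afterward. The omitted steps change the gain of a modification by at most $\varepsilon/2$ per episode.

**Corollary 3.3 (Discounted games).** *After $T\ge(2/\varepsilon)(25nMA)^{12H}$ episodes, every player's discounted swap regret from the initial state is at most $\varepsilon T$. For a fixed game, this number of episodes is polynomial in $1/\varepsilon$.*

## 4 Analysis

We first state four lemmas and derive the theorem from them. Section 4.2 proves the lemma that uses self-play. The remaining calculations are in the appendices.

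We extend all sequences to the past. Set $g^t=0$ and $y^t=B$ for $t\le0$. Set $\pi^t=\pi^1$, $\omega^t=\hat\omega^t=\omega^1$ and $z^t=B$ for $t\le1$. Steps 2–5 of the algorithm then hold at every integer time. Indeed, for $t\le1$ the rates $\lambda^t(b,a)$ do not depend on $(b,a)$, so step 5 returns the uniform policy.

For any sequence, write $\Delta f^t=f^t-f^{t-1}$ and $\Delta^2f^t=\Delta f^t-\Delta f^{t-1}$. Sums and maxima over $\kappa$ range over the counters of all players.

### 4.1 From swap regret to a barrier potential

It is enough to show that no counter reaches the barrier.

**Lemma 4.1 (Gaps control regret).** *If all gaps $y^T_\kappa$ of player $i$ are positive, then $R_i^T\le2H(MA)^HB$.*

Define the potential

$$
\Psi^t=\sum_\kappa(y^t_\kappa)^{-2},\qquad\text{so that}\qquad \Psi^0\le \frac N{B^2}=\frac1{2L^2}.
$$

We argue by induction. Fix $T\ge1$ and assume that

$$
y^t_\kappa>0\ \text{ for all }\kappa,\quad\text{and}\quad\Psi^t\le L^{-2},\qquad\text{for all }0\le t<T.\tag{I}
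$$

Then $y^t_\kappa\ge L$ for $t<T$, and $z^t_\kappa\ge L-1$ for $t\le T$. In particular, episode $T$ is well defined. Put $x^t_\kappa=1/z^t_\kappa$ and

$$
E=\sum_{t=1}^T\sum_\kappa(x^t_\kappa)^4(g^{t-1}_\kappa)^2,\qquad
F=\sum_{t=1}^T\sum_\kappa(x^t_\kappa)^2(\Delta g^t_\kappa)^2,\qquad U=E+F.
$$

The sum $E$ is what optimism gains, and $F$ measures its prediction error. We also need two second-order quantities,

$$
D=\Big(\sum_{t=3}^T\max_\kappa(\Delta^2g^t_\kappa)^2\Big)^{1/2},\qquad
W=\Big(\sum_{t=1}^T\delta_t^2\Big)^{1/2},\qquad
\delta_t=\max_{\text{live }\tau}\Big|1-\frac{\hat\omega^t_\tau}{\omega^t_\tau}\Big|.
$$

The next lemma is an inequality of the type introduced by Syrgkanis et al. (2015), with one extra term for the error in the reach weights.

**Lemma 4.2 (Potential inequality).** *Under* (I),

$$
\Psi^T+2E\ \le\ \Psi^0+\frac{8F}{L^2}+\frac4L\,W\sqrt U.
$$

Summation by parts bounds the prediction error in terms of $E$ and $D$.

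**Lemma 4.3 (From first to second differences).** *Under* (I),

$$
F\ \le\ \frac{10}{L^2}+\sqrt{NE}\,D+7\sqrt{EF}.
$$

Self-play enters only through the following lemma.

**Lemma 4.4 (Second-order errors in self-play).** *Under* (I), *if all players run Algorithm 1, then*

$$
D\le150K^2\sqrt U\qquad\text{and}\qquad W\le50K^2\sqrt U.
$$

**Proof of Theorem 3.1.** Condition (I) holds for $T=1$. Assume it for some $T$. Lemmas 4.3 and 4.4, together with $E,F\le U$, give

$$
U\le\frac{10}{L^2}+\big(8+150K^2\sqrt N\big)\sqrt{EU}\le\frac{10}{L^2}+160K^2\sqrt{NE}\,\sqrt U.
$$

Applying $ab\le(a^2+b^2)/2$ to the last term and rearranging yields

$$
U\le\frac{20}{L^2}+25600\,K^4N\,E.\tag{5}
$$

Lemmas 4.2 and 4.4, followed by (5), now give

$$
\Psi^T+2E\le\Psi^0+\frac{201K^2}{L}\,U
\le\frac1{2L^2}+\frac{4020K^2}{L}\cdot\frac1{L^2}+\frac{5145600\,K^6N}{L}\,E.
$$

By the choice of $L$, the coefficient of $E$ on the right is below $2$, and $4020K^2/L\le1/2$. Hence $\Psi^T\le L^{-2}$. Also $y^T_\kappa\ge L-1>0$. So (I) holds for $T+1$, and by induction all gaps stay positive forever.

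Lemma 4.1 gives the first bound of the theorem. For the second, substituting (4) gives

$$
2H(MA)^HB=2.4\cdot10^7\,n^{3/2}H^{5/2}\,(25n)^{6H}M^{5H/2}A^{10H},
$$

and $2.4\cdot10^7\,n^{3/2}H^{5/2}\le(25n)^{6H}$. ∎

### 4.2 Second-order errors in self-play

For a positive sequence $f$, define its *roughness* at time $t$ by

$$
r_t(f)=\max\Big\{|\Delta\log f^t|,\ |\Delta\log f^{t-1}|,\ |\Delta^2\log f^t|^{1/2}\Big\}.
$$

Roughness is subadditive under products and quotients. The roughness of a sum of positive sequences is at most twice that of its roughest term, however many terms there are (Lemma A.1). These are the only operations needed to compute the policies from the optimistic gaps and the earlier reach weights.

Define

$$
\zeta_t=\max_\kappa r_t(z_\kappa),\qquad
\sigma_{h,t}=\max_{j,s,a}r_t\big(\pi_{j,h}(a\mid s)\big),\qquad
\rho_t=2n\sum_{h=1}^H\sigma_{h,t}.
$$

Norms of these sequences are taken over $1\le t\le T$. The first of the next two lemmas bounds the roughness of the gaps. The second carries this bound through the steps of the game.

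**Lemma 4.5 (Roughness of the gaps).** *Under* (I), $\ \|\zeta\|_4^2\le25\sqrt U$ *and* $\|\zeta\|_\infty^2\le14/L$.

**Lemma 4.6 (Propagation through the episode).** *Under* (I), *if all players run Algorithm 1, then $\|\rho\|_p\le K\|\zeta\|_p$ for $p\in\{4,\infty\}$. Moreover, for all live $\tau$ and all $\kappa$,*

$$
r_t(\omega_\tau)\le\rho_t\quad(1\le t\le T),\qquad|\Delta^2g^t_\kappa|\le6\rho_t^2\quad(3\le t\le T).
$$

**Proof of Lemma 4.4.** The two lemmas give

$$
\Big(\sum_{t=1}^T\rho_t^4\Big)^{1/2}=\|\rho\|_4^2\le25K^2\sqrt U,\qquad \max_t\rho_t^2\le\frac{14K^2}{L}\le1.
$$

Hence $D\le6\|\rho\|_4^2\le150K^2\sqrt U$.

Step 3 of the algorithm gives $\log(\omega^t_\tau/\hat\omega^t_\tau)=\Delta^2\log\omega^t_\tau$, whose absolute value is at most $\rho_t^2\le1$. Since $|e^v-1|\le2|v|$ for $|v|\le1$, we get $\delta_t\le2\rho_t^2$. Thus $W\le2\|\rho\|_4^2\le50K^2\sqrt U$. ∎

## 5 Conclusion

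Uncoupled players who use Markov policies can keep their swap regret bounded in every finite-horizon general-sum Markov game, even against history-dependent modifications. The proof rests on two facts. A reciprocal barrier makes second-order errors square-summable. Reach weights depend only on earlier steps, so these errors propagate through the episode without forming a loop.

We have not optimized the exponent $12H$. It remains open whether constant regret is possible from $Q$-values alone, and whether the factor $S^{O(H)}$ can be avoided when only Markov modifications are allowed.

## References

- O. Abbadi, R. Laraki, and P. Mertikopoulos. Constant regret in general games via higher-order optimism. arXiv:2609.04113, 2026.
- I. Anagnostides, C. Daskalakis, G. Farina, M. Fishelson, N. Golowich, and T. Sandholm. Near-optimal no-regret learning for correlated equilibria in multi-player general-sum games. *STOC*, 2022.
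- V. Anantharam and P. Tsoucas. A proof of the Markov chain tree theorem. *Statistics & Probability Letters*, 8, 1989.
- A. Blum and Y. Mansour. From external to internal regret. *JMLR*, 8, 2007.
- Y. Cai, H. Luo, C.-Y. Wei, and W. Zheng. Near-optimal policy optimization for correlated equilibrium in general-sum Markov games. *AISTATS*, 2024.
- N. Cesa-Bianchi and G. Lugosi. Potential-based algorithms in on-line prediction and game theory. *Machine Learning*, 51, 2003.
- X. Chen and B. Peng. Hedging in games: Faster convergence of external and swap regrets. *NeurIPS*, 2020.
- C. Daskalakis, M. Fishelson, and N. Golowich. Near-optimal no-regret learning in general games. *NeurIPS*, 2021.
- L. Erez, T. Lancewicki, U. Sherman, T. Koren, and Y. Mansour. Regret minimization and convergence to equilibria in general-sum Markov games. *ICML*, 2023. Corrected version with addendum: arXiv:2207.14211.
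- D. J. Foster, N. Golowich, and S. M. Kakade. Hardness of independent learning and sparse equilibrium computation in Markov games. *ICML*, 2023.
- J. Ha and H. Luo. Cautiously adaptive Optimistic Hedge in general-sum games: Constant regret and (doubly) exponential improvement. arXiv:2611.41020, 2026.
- S. Hart and A. Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. *Econometrica*, 68, 2000.
- C. Jin, Q. Liu, Y. Wang, and T. Yu. V-learning: A simple, efficient, decentralized algorithm for multiagent RL. Preprint, 2021.
- S. Kakade and J. Langford. Approximately optimal approximate reinforcement learning. *ICML*, 2002.
- E. Lehrer. A wide range no-regret theorem. *Games and Economic Behavior*, 42, 2003.
- M. Liu, G. Farina, and A. Ozdaglar. Constant individual regret in general games. arXiv:2608.31166, 2026.
- Mai. Preprint on constant swap regret in general-sum games, 2026. Cited as [Mai26] in Y. Dagan, N. Eisen, L. Erez, and T. Koren, arXiv:2611.07078.
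- W. Mao, H. Qiu, C. Wang, H. Franke, Z. Kalbarczyk, and T. Başar. $\tilde O(T^{-1})$ convergence to (coarse) correlated equilibria in full-information general-sum Markov games. arXiv:2403.07890, 2024.
- D. Morrill, R. D'Orazio, M. Lanctot, J. R. Wright, M. Bowling, and A. Greenwald. Efficient deviation types and learning for hindsight rationality in extensive-form games. *ICML*, 2021. Corrections: arXiv:2205.12031.
- L. S. Shapley. Stochastic games. *PNAS*, 39, 1953.
- A. Soleymani and G. Piliouras. Multiplicative optimism for constant regret in games. arXiv:2609.21976, 2026.
- A. Soleymani, G. Piliouras, and G. Farina. Faster rates for no-regret learning in general games via cautious optimism. *STOC*, 2025.
- V. Syrgkanis, A. Agarwal, H. Luo, and R. E. Schapire. Fast convergence of regularized learning in games. *NeurIPS*, 2015.
- A. E. Yorulmaz, U. Aydın, and T. Başar. Independent reinforcement learning in discounted Markov games. arXiv:2609.00504, 2026.

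## Appendix A. Basic lemmas

**Lemma A.1 (Rules for roughness).** *Let $f,f',f_1,\dots,f_m$ be positive sequences, and let $c>0$ be a constant.*

1. $r_t(cf)=r_t(1/f)=r_t(f)$ *and* $r_t(ff')\le r_t(f)+r_t(f')$.
2. $r_t(f_1+\dots+f_m)\le2\max_kr_t(f_k)$.
3. *If $f$ takes values in $(0,1]$, then $|\Delta^2f^t|\le3\,r_t(f)^2$.*

*Proof.* Part 1 follows from the linearity of $\Delta$ and from $\sqrt{u+v}\le\sqrt u+\sqrt v$.

For part 2, let $\sigma=\max_kr_t(f_k)$, $f=\sum_kf_k$, and $p_k=f_k^{t-1}/f^{t-1}$. Write $\alpha_k=\Delta\log f_k^t$ and $\alpha'_k=\Delta\log f_k^{t-1}$. Then $|\alpha_k|,|\alpha_k'|\le\sigma$ and $|\alpha_k-\alpha'_k|\le\sigma^2$. Moreover,

$$
\Delta\log f^t=\log\mathbb E_p\,e^{\alpha},\qquad\Delta\log f^{t-1}=-\log\mathbb E_p\,e^{-\alpha'}.
$$

Both quantities lie in $[-\sigma,\sigma]$. By Jensen's inequality and Hoeffding's lemma, $\log\mathbb E_pe^\alpha-\mathbb E_p\alpha$ lies in $[0,\sigma^2/2]$. The same holds with $-\alpha'$ in place of $\alpha$. Hence

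$$
|\Delta^2\log f^t|\le|\mathbb E_p(\alpha-\alpha')|+\sigma^2\le2\sigma^2.
$$

For part 3, let $\sigma=r_t(f)$. If $\sigma\ge1$, use $|\Delta^2f^t|\le2$. Otherwise, put $\alpha=\Delta\log f^t$ and $\alpha'=\Delta\log f^{t-1}$, so that $\Delta^2f^t=f^{t-1}(e^\alpha+e^{-\alpha'}-2)$. Since $|e^v-1-v|\le v^2$ for $|v|\le1$, we obtain $|\Delta^2f^t|\le|\alpha-\alpha'|+2\sigma^2\le3\sigma^2$. ∎

**Lemma A.2 (Markov chain tree theorem; see Anantharam and Tsoucas, 1989).** *Let $\lambda(b,a)>0$ for all distinct $b,a$ in a finite set. Then the equations $\sum_bp(b)\lambda(b,a)=p(a)\sum_b\lambda(a,b)$ have a unique solution among probability vectors. It is $p(b)=\Gamma_b/\sum_c\Gamma_c$, where $\Gamma_b$ is the sum, over spanning trees with all edges directed toward $b$, of the product of $\lambda$ over the edges of the tree.*

**Lemma A.3 (Stability).** *Under* (I), *the following hold for every counter and every $t\le T$.*

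1. $y^{t-1}-z^t=g^{t-1}$, $\ y^t-z^t=-\Delta g^t$, *and* $\Delta z^t=-(g^{t-1}+\Delta g^{t-1})$. *Each has absolute value at most $3$.*
2. *If $|v-z^t|\le3$, then $v>0$, and both $v/z^t$ and $z^t/v$ are at most $1.01$.*
3. $\sum_\kappa(x^t_\kappa)^2\le2/L^2$.

*Proof.* Part 1 follows from step 2 of the algorithm and $|g|\le1$. Part 2 follows from $z^t\ge L-1$ and $L\ge10^6$. By parts 1 and 2, the sum in part 3 is at most $1.01^2\,\Psi^{t-1}\le2/L^2$. ∎

## Appendix B. Gaps control regret

**Proof of Lemma 4.1.** Fix a starting point $(k,s)$ and a modification $\phi$, and drop the index $i$. Let $\mathcal C$ be the set of live histories that start at $(k,s)$ and in which every action taken is the one prescribed by $\phi$.

The opponents' policies are Markov. Given the player's current history, recommendation and action $a_h$, its expected loss is therefore $\ell^t_h(s_h,a_h)$, and its next observation has law $P^t_h(\cdot\mid s_h,a_h)$. It follows that under $\phi$, each $\tau\in\mathcal C$ occurs with probability $\omega^t_\tau$, and no other history occurs.

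Telescoping $V^t_h(s_h)$ along the episode, as in Kakade and Langford (2002), gives

$$
V^t_k(s)-V^{t,\phi}_k(s)=\mathbb E^\phi\sum_{h=k}^H\big(V^t_h(s_h)-Q^t_h(s_h,a_h)\big).
$$

Given the history, $b_h$ has law $\pi^t_h(\cdot\mid s_h)$, so $V^t_h(s_h)$ is the conditional mean of $Q^t_h(s_h,b_h)$. By (3), the right side equals

$$
H\sum_{\tau\in\mathcal C}\sum_b g^t_{(i,\tau,b,\phi(\tau,b))}.
$$

Now sum over $t\le T$. Each counter contributes $B-y^T_\kappa<B$.

A history in $\mathcal C$ with $j$ transitions is determined by its $j$ recommendations and $j$ observations. So the number of pairs $(\tau,b)$ is at most $A\sum_{j=0}^{H-1}(MA)^j\le2(MA)^H$, which proves the lemma. ∎

## Appendix C. The potential inequality and summation by parts

**Proof of Lemma 4.2.** Fix a counter and $1\le t\le T$. Expand $\psi(y)=y^{-2}$ about $z^t$, using $\psi'(y)=-2y^{-3}$ and $\psi''(y)=6y^{-4}$. By Lemma A.3(1) and Taylor's theorem, there are $\xi,\xi'$ within distance $3$ of $z^t$ such that

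$$
\psi(y^t)-\psi(y^{t-1})=2(x^t)^3g^t+3\xi^{-4}(\Delta g^t)^2-3\xi'^{-4}(g^{t-1})^2.
$$

By Lemma A.3(2), $3\xi^{-4}\le4(x^t)^4$ and $3\xi'^{-4}\ge2(x^t)^4$. Sum over $t$ and $\kappa$, and use $(x^t)^2\le2/L^2$. This gives

$$
\Psi^T-\Psi^0\le2\sum_{t=1}^T\sum_\kappa(x^t_\kappa)^3g^t_\kappa+\frac{8F}{L^2}-2E.\tag{6}
$$

It remains to bound the linear term. Write $\tau(\kappa)$ for the history of counter $\kappa$. By (3) and step 4 of the algorithm,

$$
\sum_\kappa(x^t_\kappa)^3g^t_\kappa\,\frac{\hat\omega^t_{\tau(\kappa)}}{\omega^t_{\tau(\kappa)}}
=\frac1H\sum_{i,h,s}\sum_{b,a}\pi^t_{i,h}(b\mid s)\,\lambda^t_{i,h,s}(b,a)\,\big(Q^t_{i,h}(s,b)-Q^t_{i,h}(s,a)\big).
$$

The right side is zero, because step 5 makes the coefficient of each $Q$-value vanish. Subtracting this identity and applying Cauchy–Schwarz and Lemma A.3(3), we get

$$
\sum_\kappa(x^t_\kappa)^3g^t_\kappa\le\delta_t\sum_\kappa(x^t_\kappa)^3|g^t_\kappa|
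\le\delta_t\,\frac{\sqrt2}L\Big(\sum_\kappa(x^t_\kappa)^4(g^t_\kappa)^2\Big)^{1/2}.
$$

Since $(g^t)^2\le2(g^{t-1})^2+2(\Delta g^t)^2$, we have

$$
\sum_{t=1}^T\sum_\kappa(x^t_\kappa)^4(g^t_\kappa)^2\le2E+\frac{4F}{L^2}\le2U.
$$

Cauchy–Schwarz over $t$ therefore bounds the double sum in (6) by $(2/L)\,W\sqrt U$. ∎

**Proof of Lemma 4.3.** Fix a counter and put $c^t=(x^t)^2\Delta g^t$. Its contribution to $F$ is $\sum_{t=1}^Tc^t\Delta g^t$. The term with $t=1$ is at most $(x^1)^2$. By Lemma A.3(3), this proves the lemma when $T=1$.

For $T\ge2$, summation by parts gives

$$
\sum_{t=2}^Tc^t\Delta g^t=c^Tg^T-c^2g^1-\sum_{t=3}^Tg^{t-1}\Delta c^t.
$$

Here $|c^Tg^T|\le2(x^T)^2$, and the term at time $2$ is bounded in the same way. After summing over counters, these two terms and the term with $t=1$ total at most $10/L^2$.

For the remaining sum, write

$$
\Delta c^t=(x^t)^2\Delta^2g^t+\big((x^t)^2-(x^{t-1})^2\big)\Delta g^{t-1}.
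$$

By Lemma A.3,

$$
\big|(x^t)^2-(x^{t-1})^2\big|=|\Delta z^t|\,x^tx^{t-1}(x^t+x^{t-1})\le7(x^t)^2x^{t-1}.
$$

Consequently,

$$
|g^{t-1}\Delta c^t|\le(x^t)^2|g^{t-1}|\cdot\Big(|\Delta^2g^t|+7x^{t-1}|\Delta g^{t-1}|\Big).
$$

Sum over $3\le t\le T$ and over the at most $N$ counters. Cauchy–Schwarz bounds the result by $\sqrt E\,\big(\sqrt N\,D+7\sqrt F\big)$. ∎

## Appendix D. Roughness estimates

**Proof of Lemma 4.5.** Fix a counter and $1\le t\le T$. Abbreviate

$$
x=x^{t-1},\qquad d=|\Delta g^{t-1}|+|\Delta g^{t-2}|,\qquad v=x\,\Delta z^t,\qquad v'=x\,\Delta z^{t-1}.
$$

Then $\Delta\log z^t=\log(1+v)$ and $\Delta\log z^{t-1}=-\log(1-v')$, with $|v|,|v'|\le1/100$. For $|u|\le1/100$, we have $|\log(1+u)-u|\le u^2$ and $\log^2(1+u)\le2u^2$. Therefore

$$
r_t(z)^2\le|v-v'|+2v^2+2v'^2.\tag{7}
$$

By Lemma A.3(1),

$$
\Delta z^t=-(g^{t-1}+\Delta g^{t-1}),\qquad\Delta z^{t-1}=-(g^{t-1}-\Delta g^{t-1}+\Delta g^{t-2}).
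$$

Their difference has absolute value at most $2d$. Each has absolute value at most $\min\{3,\,|g^{t-1}|+d\}$, so its square is at most $3(|g^{t-1}|+d)$. Substituting into (7) and using $12x\le1$ gives

$$
r_t(z)^2\le2xd+12x^2\big(|g^{t-1}|+d\big)\le3xd+12x^2|g^{t-1}|.\tag{8}
$$

Since $d\le4$ and $x\le1/(L-1)$, the right side is at most $14/L$. This is the bound on $\|\zeta\|_\infty^2$.

The right side of (8) is a sum of three terms. Squaring it gives

$$
r_t(z)^4\le27x^2(\Delta g^{t-1})^2+27x^2(\Delta g^{t-2})^2+432\,x^4(g^{t-1})^2.
$$

By Lemma A.3(2), $x\le1.01\,x^{t-2}$ and $x\le1.01\,x^t$. Bound the maximum over counters by their sum, and sum over $t$. This gives

$$
\|\zeta\|_4^4\le55F+454E\le625\,U.\qquad∎
$$

**Proof of Lemma 4.6.** For $1\le h\le H+1$, put $\rho_{h,t}=2n\sum_{k<h}\sigma_{k,t}$. Thus $\rho_{1,t}=0$ and $\rho_{H+1,t}=\rho_t$.

*Step 1: polynomials in the policies.* Call a sequence *$h$-admissible* if it is a nonempty sum of products of policy probabilities such that:

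- the coefficients are positive and do not depend on $t$;
- each product has at most $n$ factors from each step $k<h$, and none from the other steps.

By Lemma A.1(1), each product has roughness at most $n\sum_{k<h}\sigma_{k,t}$. By Lemma A.1(2), an $h$-admissible sequence has roughness at most $\rho_{h,t}$.

Let $\tau$ be a live history ending at step $h$, and expand each $P^t_{i,j}$ in (2) over the opponents' actions. Each step of the history then contributes one probability of player $i$ and $n-1$ probabilities of its opponents. So $\omega_\tau$ is $h$-admissible, and

$$
r_t(\omega_\tau)\le\rho_{h,t}\le\rho_t.\tag{9}
$$

Next let $\tau$ end at $(h,s)$, and let $b,c\in\mathcal A_i$. Consider

$$
f^t=\frac1H\,\omega^t_\tau\,\pi^t_{i,h}(b\mid s)\,Q^t_{i,h}(s,c)\in[0,1].
$$

Expand $Q^t_{i,h}(s,c)$ over trajectories. Each term has $n-1$ factors from step $h$ and at most $n$ from each later step. So $f$ is either identically zero or $(H+1)$-admissible. In both cases $|\Delta^2f^t|\le3\rho_t^2$, by Lemma A.1(3).

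For $t\ge1$, $g^t_\kappa$ is the difference of two such sequences. Hence $|\Delta^2g^t_\kappa|\le6\rho_t^2$ for $3\le t\le T$.

*Step 2: the policies at step $h$.* Let $\tau$ end at step $h$. By step 3 of the algorithm and (9),

$$
r_t(\hat\omega_\tau)\le2\rho_{h,t-1}+\rho_{h,t-2}.
$$

Each summand $\hat\omega_\tau z_\kappa^{-3}$ of a rate at step $h$ therefore has roughness at most $2\rho_{h,t-1}+\rho_{h,t-2}+3\zeta_t$.

By Lemma A.2, each probability $\pi_{i,h}(b\mid s)$ is a ratio of two sums. After expanding the rates, each term of either sum is a product of $|\mathcal A_i|-1\le A$ such summands. Lemma A.1 now gives

$$
\sigma_{h,t}\le4A\big(2\rho_{h,t-1}+\rho_{h,t-2}+3\zeta_t\big).\tag{10}
$$

*Step 3: induction on $h$.* All the roughness sequences vanish for $t\le1$, so delaying one of them does not increase its norm over $1\le t\le T$. Put $X_h=\|\rho_{h,\cdot}\|_p+\|\zeta\|_p$. Then (10) gives $\|\sigma_{h,\cdot}\|_p\le12A\,X_h$, and so

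$$
X_{h+1}\le X_h+2n\|\sigma_{h,\cdot}\|_p\le(1+24nA)X_h\le25nA\,X_h.
$$

Since $X_1=\|\zeta\|_p$, we conclude that $\|\rho\|_p\le X_{H+1}\le K\|\zeta\|_p$. ∎

## Appendix E. Arbitrary opponents

In normal-form games, fast self-play rates can be combined with sublinear regret against any opponents. For the regret (1) and Markov policies, this is impossible. The example below uses the fact that a Markov policy cannot remember what it has seen, which Foster et al. (2023) also use to separate Markov from general deviations.

**Proposition E.1.** *There is a two-player game with $S=A=2$, $H=3$ and standard observations in which an opponent using Markov policies forces $\mathbb E\,R_1^T\ge T/2$ for every learner that uses Markov policies.*

*Proof.* States and actions are bits. The first and third states are $0$. The second state is the opponent's first action. Player 1 incurs a loss only at step 3, where it loses $1$ if the two players' actions differ.

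In episode $t$, the opponent draws a fresh uniform bit $\theta_t$ and plays it at every step. The learner's policy at step 3 is chosen independently of $\theta_t$, so its expected loss is $1/2$. The modification that plays the second state at step 3 has loss $0$ in every episode. ∎

A player can still detect departures from self-play at bounded cost. Suppose it runs Algorithm 1 until the first episode $T_0$ in which one of its gaps falls below $L$, or in which its set of histories with positive reach weight changes. In self-play this never happens, by the proof of Theorem 3.1. Against arbitrary Markov opponents, the algorithm is well defined up to $T_0$, and the proof of Lemma 4.1 gives $R_i^{T_0-1}\le2H(MA)^HB$. The player may then switch to any other method.
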